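\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\flone}{\mathcal{F}L^1}
\newcommand{\wam}{W(\mathcal{F}L^1,\ell^\infty)}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\spec}{sp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{deft}{Definition}

\begin{document}

\title[Unitary Fourier multipliers]{Unitary Fourier multipliers for modulation spaces: a spectral criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15; Secondary 42B35, 35E15, 47A55}
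\keywords{Fourier multiplier, modulation space, matrix symbol, eigenvalue crossing, Schr\"odinger system}

\begin{abstract}
B\'enyi, Gr\"ochenig, Okoudjou and Rogers proved that $e^{i|\xi|^\alpha}$ is a multiplier of every modulation space for $0\le\alpha\le2$. We determine exactly when this remains true for matrix phases. If $S$ is smooth and Hermitian and $p\ne2$, then $\exp(i|\xi|^\alpha S(\xi/|\xi|))$ is a multiplier of $\M^{p,q}$ if and only if the eigenvalues of the phase, taken as an unordered tuple, are of class $C^\alpha$. Nothing is required of the eigenvectors, and every rational number in $[1,2]$ occurs as the largest admissible order. More generally, we characterize all constant coefficient systems, Hermitian or not, that generate a group on $\M^{p,q}$.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

A function $\sigma$ on $\R^d$ with values in the complex $n\times n$ matrices acts on $\C^n$-valued test functions as the Fourier multiplier
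$$H_\sigma f(x)=\int_{\R^d}\sigma(\xi)\hat f(\xi)\,e^{2\pi ix\cdot\xi}\,d\xi .$$
The symbols $\sigma=e^{itA}$ give the solution operators of the system $\partial_tu=iH_Au$. If $A$ is Hermitian, they are unitary on $L^2$, but they are rarely bounded on other Lebesgue spaces. Brenner \cite{Br66,Br73} showed that even a symmetric hyperbolic system is well posed in $L^p$, $p\neq2$, only if its leading coefficients commute.

The modulation spaces $\M^{p,q}$, which are normed by a mixed Lebesgue norm of the short-time Fourier transform, behave much better. The main theorem of \cite{BGOR} says that the scalar multiplier $e^{i|\xi|^\alpha}$ is bounded on all of them when $0\le\alpha\le2$. Miyachi, Nicola, Rivetti, Tabacco and Tomita \cite{MNRTT} proved that exactly $d(\alpha-2)|1/p-1/2|$ derivatives are lost when $\alpha>2$. Nicola, Primo and Tabacco \cite{NPT}, building on \cite{CT}, obtained boundedness for all real phases with second derivatives in the amalgam space $\wam$; see also \cite{ZG}.

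These arguments discard the linear Taylor polynomial of the phase on each unit cube, because it only produces a translation. For a matrix phase this step fails, since the linear part has large coefficients that need not commute. Nor can one simply diagonalize, since eigenvalues and eigenvectors are singular where eigenvalues cross. We know of results only for particular systems, such as the Dirac equation \cite{Tr}.

We shall see that the eigenvalues alone decide the matter. Write $\spec M\in\C^n$ for the list of eigenvalues of a matrix $M$, repeated according to algebraic multiplicity. Two lists are compared in the matching distance $\md(a,b)=\min_\pi\max_j|a_j-b_{\pi(j)}|$, where $\pi$ runs over the permutations. The \emph{defect} of $A$ on a set $E\subset\R^d$ is
$$\delta(A,E)=\inf_\ell\ \sup_{\xi\in E}\ \md\bigl(\spec A(\xi),\ell(\xi)\bigr),$$
where $\ell=(\ell_1,\dots,\ell_n)$ runs over the $n$-tuples of real affine functions. The matching may change from point to point, so the eigenvalues are free to cross.

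\begin{thm}\label{hom}
Let $S\not\equiv0$ be a smooth function on the unit sphere of $\R^d$ with Hermitian values. Let $\alpha>0$ and $A(\xi)=|\xi|^\alpha S(\xi/|\xi|)$, and let $1\le p,q\le\infty$, $p\ne2$. Then $H_{e^{iA}}$ is bounded on $\M^{p,q}$ if and only if
\begin{equation}\label{camp}
\delta\bigl(A,B(\omega,\rho)\bigr)\le C\rho^\alpha\qquad\text{for all }|\omega|=1,\ 0<\rho\le\tfrac12 .
\end{equation}
This condition always holds if $\alpha\le1$ and never holds if $\alpha>2$.
\end{thm}

Condition \eqref{camp} is a Campanato-type form of $C^\alpha$ regularity for the unordered eigenvalues. For $1<\alpha\le2$ it holds whenever the eigenvalues can be labelled locally as $C^{1,\alpha-1}$ functions. The case $S=1$ is the theorem of \cite{BGOR}. For matrices the threshold is no longer always $2$: it can be any rational number in $[1,2]$ (Corollary~\ref{crit}).

Our main result needs neither homogeneity nor symmetry. Call $A$ \emph{admissible} if $A=A_0+A_1$, where the entries of $A_0$ lie in $\wam$ and, for some $m\ge0$, $A_1$ is of class $C^{m+1}$ with all derivatives of order $m+1$ in $\wam$. All matrix polynomials and all classical symbols are admissible.

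\begin{thm}\label{main}
For an admissible matrix function $A$ the following are equivalent.

(i) For some $p\ne2$ and some $q$, the operators $H_{e^{itA}}$, $|t|\le1$, are uniformly bounded on $\M^{p,q}$.

(ii) The same holds for all $1\le p,q\le\infty$.

(iii) $\sup_{\xi,\,|t|\le1}\|e^{itA(\xi)}\|<\infty$ and $\sup_x\delta(A,B(x,1))<\infty$.

(iv) There are $\rho,C>0$ such that on every ball of radius $\rho$
$$A=U\Lambda U^{-1}+R,$$
where $\Lambda$ is diagonal with real affine entries, and $U,U^{-1},R$ are restrictions of functions of $\flone$-norm at most $C$.
\end{thm}

The first condition in (iii) is well-posedness in $L^2$, and it is automatic for Hermitian $A$. The implication (iii)$\Rightarrow$(iv) is a stable version of the theorem of Motzkin and Taussky \cite{MT} that a Hermitian pencil with linear eigenvalues is commutative. That theorem also underlies Brenner's. For $n=1$, Theorem~\ref{main} adds little to \cite{BGOR,MNRTT,NPT}; its content lies in the case $n\ge2$.

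For systems of Schr\"odinger type the criterion becomes pointwise.

\begin{cor}\label{schr}
Let $A$ be a Hermitian matrix of quadratic forms, and let $\Omega$ be the open dense set where $A$ has the maximal number of distinct eigenvalues. For $p\ne2$, the system $\partial_tu=iH_Au$ satisfies (i) on $\M^{p,q}$ if and only if the second derivatives of the eigenvalues are bounded on $\Omega$. In that case
$$\|u(\cdot,t)\|_{\M^{p,q}}\le C(1+|t|)^{d|1/p-1/2|}\|u(\cdot,0)\|_{\M^{p,q}} .$$
\end{cor}

Two questions are left open. When the criterion fails, we bound the loss of derivatives from below but do not determine it. We also do not characterize matrix phases with no regularity at all. Some hypothesis is needed in Theorem~\ref{main}: the phase $\operatorname{sgn}\xi$ on $\R$ satisfies (i) and (iii), but not (ii).

Section 2 fixes the notation. Section 3 reduces the problem to single balls and collects two perturbation lemmas. The theorems are proved in Section 4, and Section 5 treats the Cauchy problems.

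\section{Notation and Function Spaces}

\subsection{General notation}
The open real and complex balls of radius $r$ about the origin are $B_r\subset\R^d$ and $\BB_r\subset\C^d$. Affine functions and polynomials are extended to $\C^d$. Matrices carry the operator norm, and $\adj M$ is the adjugate of $M$. Throughout, $\theta=|1/p-1/2|$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $d,n,p,q$ and on the fixed parameters, such as $m,K,L,\rho$, of the statement being proved. They never depend on the coefficients of a polynomial.

We use two standard facts about polynomials.

(P1) Let $E$ be a measurable subset of a real ball $B$ with $|E|\gtrsim|B|$. A polynomial of bounded degree is $O(\sup_E|\cdot|)$ on the concentric complex ball of any comparable radius. This is the Remez inequality.

(P2) Suppose that a continuous path of monic polynomials of degree $n$ starts with roots $a\in\C^n$, and that all roots stay within distance $r$ of $\{a_1,\dots,a_n\}$. Then the final roots $b$ satisfy $\md(a,b)\le2nr$. Indeed, the number of roots in each component of the union of the discs is constant.

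\subsection{Modulation spaces and Wiener amalgam spaces}
Fix $\varphi\in C_c^\infty$ whose integer translates sum to $1$. The space $\M^{p,q}_s$ is defined by the norm
\begin{equation}\label{norm}
\|f\|_{\M^{p,q}_s}=\bigl\|\bigl((1+|k|)^s\|H_{\varphi(\cdot-k)}f\|_{L^p}\bigr)_{k\in\Z^d}\bigr\|_{\ell^q},
\end{equation}
and $\M^{p,q}=\M_0^{p,q}$. This is equivalent to the definition by the short-time Fourier transform \cite{Gr01}. We put $\|\sigma\|_{\flone}=\|\check\sigma\|_{L^1}$. The space $\wam$ consists of those $\sigma$ with $\sup_k\|\sigma\varphi(\cdot-k)\|_{\flone}<\infty$.

For a ball $B$, let $\|\sigma\|_{p,B}$ be the infimum of the $L^p$ operator norms of $H_{\tilde\sigma}$ over all $\tilde\sigma$ that agree with $\sigma$ on $B$. This norm is submultiplicative, increases with $B$, and is invariant under translating and dilating $\sigma$ and $B$ together. For continuous $\sigma$,
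$$\sup_B\|\sigma\|\lesssim\|\sigma\|_{p,B}\asymp\|\sigma\|_{p',B}\lesssim\|\sigma\|_{1,B}.$$
Multiplying $\sigma$ by a cutoff supported in $B$ shows that $\|\sigma\|_{1,B}$ controls the $\flone$-norm of an extension from any smaller concentric ball.

\subsection{Semialgebraic sets}
Call a set or function \emph{tame} if it is semialgebraic, with a description whose complexity is bounded in terms of $d,n,m$. The coefficients in the description are arbitrary. By the Tarski--Seidenberg theorem, anything defined from tame objects by a first-order formula of bounded length is tame. A tame function is $C^k$ off a tame nowhere dense set, for each fixed $k$. An unbounded semialgebraic function on a half-line $[1,\infty)$ that is nondecreasing grows at least like a positive power. See \cite{BCR,vdD} for these facts.

To \emph{shrink} a ball means to replace it by a sub-ball of comparable radius. We need two consequences of the above.

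(T1) After shrinking, a ball lies inside a given tame set or inside its complement. Indeed, the product of the nonzero defining polynomials has no zero on a ball of comparable radius about a point of $\frac12\overline B$ where its modulus is largest.

(T2) A tame function is $C^k$ after shrinking. If it is $O(1)$ on a ball of radius $\asymp1$, then after further shrinking so are its derivatives up to order $k$. Indeed, for a real function $f$ and a large constant $M$, the set $\{|\partial_jf|>M\}$ cannot contain the ball given by (T1). Now iterate.

\section{Abstract Multiplier Theorems for Matrix Symbols}

Multipliers of modulation spaces are described by their local behavior. For scalar symbols and $s=0$ the next statement is due to Feichtinger and Narimani \cite{FN}.

\begin{thm}\label{FN}
For each fixed $r>0$, the norm of $H_\sigma:\M^{p,q}_s\to\M^{p,q}$ is comparable to $\sup_x(1+|x|)^{-s}\|\sigma\|_{p,B(x,r)}$.
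\end{thm}

The upper bound follows by applying $H_\sigma$ to each term of \eqref{norm}, and the lower bound by testing on functions with spectrum in one ball. A partition of unity changes the radius.

\begin{lemma}\label{dyson}
Let $A,R$ be continuous on a ball $2B$. If $\|e^{itA}\|_{p,2B}\le K$ for $|t|\le1$ and $\|R\|_{1,2B}\le K$, then $\|e^{it(A+R)}\|_{p,B}\lesssim1$ for $|t|\le1$.
\end{lemma}

\begin{proof}
Use the Dyson series
\begin{equation}\label{dy}
e^{it(A+R)}=\sum_{k\ge0}(it)^k\int e^{its_0A}\,R\,e^{its_1A}\cdots R\,e^{its_kA}\,ds .
\end{equation}
The integral is over the simplex $s_j\ge0$, $\sum s_j=1$, of volume $1/k!$. Multiply every factor by a cutoff that is supported in $2B$ and equals $1$ on $B$. The sum is unchanged on $B$, and its $k$th term now has multiplier norm at most $C^{k+1}/k!$.
\end{proof}

Call a matrix $M$ \emph{$K$-stable} if $\|e^{itM}\|\le K$ for $|t|\le1$. Hermitian matrices are $1$-stable. The next lemma is a variant of the Kreiss matrix theorem \cite{Kr}.

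\begin{lemma}\label{kreiss}
Let $M$ be $K$-stable with eigenvalues $\lambda_j$, and put $D(\tau)=\min_j|\tau-\lambda_j|$.

(a) $|\operatorname{Im}\lambda_j|\le\log K$, and for all $\tau\in\C$,
$$\|\adj(\tau-M)\|\lesssim\max_k\prod_{j\ne k}(1+|\tau-\lambda_j|).$$

(b) $\|(\tau-M)^{-1}\|\lesssim1/D(\tau)$ whenever $D(\tau)\ge1$.

(c) If $\|R\|\le K$, then $M+R$ is $O(1)$-stable and $\md(\spec(M+R),\spec M)\lesssim1$.
\end{lemma}

\begin{proof}
We have $\|e^{itM}\|\le K^{1+|t|}$ for all real $t$. This bounds $\operatorname{Im}\lambda_j$, and the Laplace transform gives $\|(\tau-M)^{-1}\|\le K/(|\operatorname{Im}\tau|-\log K)$ when the denominator is positive. Fix $\tau$, say with $\operatorname{Im}\tau\ge0$, and put $D'=D(\tau)+1+2\log K$. For $D'\le s\le2D'$,
$$\|(\tau+is-M)^{-1}\|\le2K/D',\qquad|\det(\tau+is-M)|\lesssim\prod_j(1+|\tau-\lambda_j|).$$
So $\adj(\tau+is-M)$ obeys the bound in (a) for these $s$. It is a polynomial in $s$, and (P1) gives the same bound at $s=0$. Dividing by the determinant yields (b).

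Stability in (c) follows from \eqref{dy}. By (b) and a Neumann series, the eigenvalues of $M+sR$, $0\le s\le1$, stay within distance $O(1)$ of those of $M$. Now apply (P2).
\end{proof}

\section{Matrix Exponentials as Fourier Multipliers}

On each unit ball an admissible symbol is a polynomial up to a harmless error, so most of this section concerns polynomials. We first extend information on the spectrum from a real ball to other points. We then prove sufficiency and necessity of the criterion separately.

\subsection{Extrapolating the Spectrum}

\begin{lemma}\label{extra}
Let $P$ be a matrix polynomial of degree at most $m$, and suppose that $\md(\spec P(\xi),\ell(\xi))\le K$ on $B=B(x,r)$ for a tuple $\ell$ of real affine functions. Let $\zeta\in\C^d$ satisfy $|\zeta-x|\le Lr$ and
\begin{equation}\label{generic}
\sup_B|\ell_i-\ell_j|\le L\,|\ell_i(\zeta)-\ell_j(\zeta)|\qquad\text{for all }i,j.
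\end{equation}
Then $\md(\spec P(\zeta),\ell(\zeta))\lesssim1$. If $P$ is also $K$-stable on $B$, then there is $C\lesssim1$ such that
$$\|(\tau-P(\zeta))^{-1}\|\le C/D\qquad\text{whenever }D:=\min_j|\tau-\ell_j(\zeta)|\ge C .$$
\end{lemma}

\begin{proof}
Put $D_j=|\tau-\ell_j(\zeta)|$, and assume that $D=D_1\ge1$. Let $Y=\prod_{j\ge2}D_j$, which is the largest product of $n-1$ of the $D_j$. We let the spectral parameter move with $\ell_1$ by setting $\tau(z)=\tau+\ell_1(z)-\ell_1(\zeta)$. For $\xi\in B$, \eqref{generic} gives
$$|\tau(\xi)-\ell_j(\xi)|\le D+L|\ell_1(\zeta)-\ell_j(\zeta)|\le(1+2L)D_j .$$
The polynomial
$$\det\bigl(\tau(z)-P(z)\bigr)-\prod_j\bigl(\tau(z)-\ell_j(z)\bigr)$$
has bounded degree. On $B$ it is $O(Y)$, as one sees by replacing the eigenvalues with the $\ell_j$ one factor at a time. By (P1) it is $O(Y)$ at $\zeta$. Hence, once $D$ exceeds a constant,
\begin{equation}\label{det}
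\Bigl|\det(\tau-P(\zeta))-\prod_j(\tau-\ell_j(\zeta))\Bigr|\le\tfrac12DY=\tfrac12\prod_jD_j .
\end{equation}
The first claim follows from (P2), applied to the segment joining these two polynomials in $\tau$.

If $P$ is stable on $B$, then Lemma~\ref{kreiss}(a) shows that $\adj(\tau(z)-P(z))$ is $O(Y)$ on $B$. By (P1) it is $O(Y)$ at $\zeta$. By \eqref{det} the determinant has modulus at least $DY/2$, and the second claim follows.
\end{proof}

\subsection{Crossing Eigenvalues}

\begin{deft}
Let $\cL$ be a finite set of real affine functions. A holomorphic matrix function $A$ on $\BB_\rho$ is \emph{$K$-controlled by $\cL$} if $\tau-A(\zeta)$ is invertible, and
$$\|(\tau-A(\zeta))^{-1}\|\le K/D,$$
whenever $\zeta\in\BB_\rho$ and $D:=\min_{\ell\in\cL}|\tau-\ell(\zeta)|\ge K$.
\end{deft}

With a new constant $K$, this property survives the addition of a bounded holomorphic matrix and conjugation by a holomorphic matrix that is bounded together with its inverse. It also passes from a block diagonal matrix to its blocks.

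The spectral projections of a controlled matrix may be singular where two functions of $\cL$ meet. The point of the next proof is that these singularities are confined to very thin tubes, so that a Cauchy integral removes them at little cost.

\begin{lemma}\label{normal}
Let $A$ be $K$-controlled by $\cL$ on $\BB_\rho$, where $\rho\le1$. There are $\rho'>0$ and $C$, depending only on $d,n,\#\cL,K,\rho$, a holomorphic $U$ on $\BB_{\rho'}$, and a diagonal matrix $\Lambda$ with entries in $\cL$, such that on $\BB_{\rho'}$
$$\|U\|+\|U^{-1}\|+\|U^{-1}AU-\Lambda\|\le C .$$
\end{lemma}

\begin{proof}
We use induction on $n+\#\cL$. After subtracting one member of $\cL$ from $A$ and from all of $\cL$, we may assume that $0\in\cL$. Put $\|\ell\|=|\ell(0)|+|\nabla\ell|$, and let $\lambda$ be the diameter of $\cL$ in this norm. Integrating $\tau(\tau-A)^{-1}$ over the circle $|\tau|=2(K+\lambda)$ gives $\|A\|\lesssim1+\lambda$. If $\lambda\le\lambda_0$, where $\lambda_0$ is a large constant, we take $U=I$ and $\Lambda=0$. This covers the case $\#\cL=1$. Assume from now on that $\lambda>\lambda_0$. The constants in the estimates below do not depend on $\lambda_0$, which is chosen last.

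\emph{Step 1: two groups of eigenvalues.} Split $\cL$ into nonempty sets $\cL',\cL''$ at mutual distance at least $\lambda/\#\cL$. This is possible because $\cL$ has diameter $\lambda$. Let $\cG$ be the set of differences $\ell'-\ell''$ with $\ell'\in\cL'$ and $\ell''\in\cL''$, and put
$$\Delta(\zeta)=\min_{g\in\cG}|g(\zeta)| .$$
Where $\Delta>2K$, let $\Pi(\zeta)$ be the Riesz projection of $A(\zeta)$ for the eigenvalues in the discs of radius $K$ about the points $\ell(\zeta)$, $\ell\in\cL'$. It is holomorphic and commutes with $A$. Integration over the boundary of the union of these discs gives $\|\Pi\|\lesssim1$.

Choose a unit vector $e$ with $|\partial_eg|\gtrsim|\nabla g|$ for all $g\in\cG$. For each $\varrho\le\rho/2$ there are $r\in[\varrho/2,\varrho]$ and $c=c(\varrho)\in(0,\varrho)$ such that
\begin{equation}\label{circle}
\Delta(\zeta+ze)\ge c\lambda\qquad\text{for }|\zeta|<c,\ z\in\C,\ |z|=r .
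\end{equation}
To see this, note that $|g(ze)|\ge\bigl||g(0)|-r|\partial_eg|\bigr|$ and $|g(0)|+|\partial_eg|\gtrsim\lambda$. So each $g$ excludes only a short interval of radii $r$ when $\zeta=0$. Since $|\nabla g|\le\lambda$, the bound persists for small $\zeta$.

Let $r$ and $\rho_1=c$ be the numbers obtained for $\varrho=\rho/2$. Suppose that $|\zeta|<\rho_1$ and that $|g(\zeta+ze)|<L$ somewhere in $|z|\le r$, where $L$ is a constant much smaller than $\lambda_0$. Then \eqref{circle} forces $|\partial_eg|\gtrsim\lambda$. Consequently,
\begin{equation}\label{discs}
\begin{gathered}
\{|z|\le r:\Delta(\zeta+ze)<L\}\text{ is a union of at most $\#\cG$ discs}\\
\text{of radius }O(L/\lambda)\text{ with closures in }\{|z|<r\}.
\end{gathered}
\end{equation}

\emph{Step 2: removing the singularities.} On $\BB_{\rho_1}$ define the bounded holomorphic function
$$Q(\zeta)=\frac1{2\pi i}\int_{|z|=r}\Pi(\zeta+ze)\,\frac{dz}z .$$
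We claim that
\begin{equation}\label{QP}
\|Q(\zeta)-\Pi(\zeta)\|\lesssim1/\Delta(\zeta)\qquad\text{if }\Delta(\zeta)\ge6K .
\end{equation}
Let $\Gamma$ be the boundary of the set \eqref{discs} with $L=3K$. By Cauchy's formula, $Q(\zeta)-\Pi(\zeta)$ is the integral of $(2\pi iz)^{-1}\Pi(\zeta+ze)$ over $\Gamma$. The length of $\Gamma$ is $O(1/\lambda)$. As $\Delta$ is $\lambda$-Lipschitz, we have $\lambda|z|\ge\Delta(\zeta)-3K\ge\Delta(\zeta)/2$ on $\Gamma$. This proves \eqref{QP}.

Apply \eqref{circle} again with $\varrho=\rho_1/2$, and call the new radii $r_2$ and $\rho_2$. On the circles $\zeta+ze$ with $|z|=r_2$ and $|\zeta|<\rho_2$, we have $Q=\Pi+O(1/\lambda)$. Since $\|A\|\lesssim\lambda$, it follows that
$$\|AQ-QA\|\lesssim1,\qquad\|Q^2-Q\|\lesssim1/\lambda$$
on these circles. By the maximum principle the same bounds hold on all of $\BB_{\rho_2}$. Therefore
$$E=\tfrac12+\bigl(Q-\tfrac12\bigr)\bigl(1+4(Q^2-Q)\bigr)^{-1/2}$$
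is a holomorphic idempotent on $\BB_{\rho_2}$. It has constant rank and satisfies
$$\|E-Q\|\lesssim1/\lambda,\qquad\|AE-EA\|\lesssim1 .$$

\emph{Step 3: the case $E\ne0,I$.} As in \cite[Ch.~I, \S4.6]{Ka}, put
$$V=E\,E(0)+(I-E)(I-E(0)).$$
Then $EV=VE(0)$ and $V(0)=I$. By Cauchy's estimates, $\|V-I\|\le1/2$ on a ball of radius $\gtrsim1$. Choose orthonormal bases of the range and the kernel of $E(0)$. Since $E(0)$ is bounded, this change of basis is bounded with bounded inverse. In the new basis $V^{-1}AV$ is block diagonal up to $O(1)$. Both diagonal blocks have size less than $n$ and are $O(1)$-controlled by $\cL$, so the induction hypothesis finishes this case.

\emph{Step 4: the case $E=I$ or $E=0$.} The two cases are symmetric, so let $E=I$. We show that $A$ is $O(1)$-controlled by $\cL'$ on $\BB_{\rho_2/2}$; the induction hypothesis then applies.

By \eqref{QP} there is a constant $L$ such that $\|\Pi-I\|<1$, and hence $\Pi=I$, at every $\zeta'\in\BB_{\rho_2}$ with $\Delta(\zeta')\ge L$. At such a point all eigenvalues lie within distance $K$ of the values of $\cL'$. Let $\tau$ be at distance $D'$ from these values, where $D'$ exceeds a large constant. Some circle about $\tau$ of radius between $D'/4$ and $D'/2$ stays at distance $\gtrsim D'$ from all the values of $\cL$. The resolvent is holomorphic inside this circle and is $O(1/D')$ on it. Thus $\|(\tau-A(\zeta'))^{-1}\|\lesssim1/D'$.

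By \eqref{discs}, every $\zeta\in\BB_{\rho_2/2}$ lies within distance $O(1/\lambda)$ of such a point $\zeta'$. The gradients of $A$ and of the members of $\cL$ are $O(\lambda)$ there, so these functions change by $O(1)$ between $\zeta'$ and $\zeta$. A Neumann series transfers the resolvent bound to $\zeta$.
\end{proof}

\begin{thm}\label{suff}
Let $A=P+R$ on $B_1$, where $P$ is a matrix polynomial of degree at most $m$ and $\|R\|_{1,B_1}\le K$. Suppose that $A$ is $K$-stable on $B_1$ and that $\delta(A,B_1)\le K$. Then $A$ has the form described in Theorem~\ref{main}(iv) on a ball $B_\rho$, with $\rho\gtrsim1$ and $C\lesssim1$. Moreover $\|e^{itA}\|_{1,B_{\rho/2}}\lesssim1$ for $|t|\le1$.
\end{thm}

\begin{proof}
By Lemma~\ref{kreiss}(c), $P$ is $O(1)$-stable on $B_1$, and its eigenvalues are matched there within $O(1)$ by a tuple $\ell$ of real affine functions. Let $\zeta=\xi+i\eta\in\BB_{1/2}$. For every affine $g$ with \emph{real} coefficients,
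$$\sup_{-1<s<1}|g(\xi+s\eta)|\le|g(\xi)|+|\nabla g\cdot\eta|\le2|g(\zeta)| .$$
So Lemma~\ref{extra} applies, in one variable and with $L=2$, to the polynomial $s\mapsto P(\xi+s\eta)$ on $(-1,1)$ and the point $s=i$. It shows that $P$ is $O(1)$-controlled by $\{\ell_1,\dots,\ell_n\}$ on $\BB_{1/2}$.

By Lemma~\ref{normal}, $P=U\Lambda U^{-1}+R'$ on a smaller complex ball, where $U,U^{-1},R'$ are holomorphic and $O(1)$. After multiplication by a cutoff on $\R^d$, they have $\flone$-norm $O(1)$. This gives the required form. The entries of $e^{it\Lambda}$ are symbols of translations, up to unimodular constants. Hence $\|Ue^{it\Lambda}U^{-1}\|_{1,B_\rho}\lesssim1$, and the last claim follows from Lemma~\ref{dyson}.
\end{proof}

\subsection{Curved Eigenvalues}

We turn to the converse. As in Brenner's work, we isolate a group of eigenvalues and apply an oscillatory integral estimate. This works only away from the crossings, and a second argument is needed to get across them.

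\begin{thm}\label{nec}
Let $p\ne2$, and let $P$ be a matrix polynomial of degree at most $m$ that is $K$-stable on $B_1$. Then
$$\|e^{iP}\|_{p,B_1}\gtrsim\delta(P,B_1)^{\theta}.$$
\end{thm}

\begin{proof}
By duality we may assume that $p<2$. Put $N=\|e^{iP}\|_{p,B_1}$. Stability gives $N\gtrsim1$.

\emph{Step 1: every ball $B\subset B_1$ can be shrunk to a ball $B'$ with $\delta(P,B')\lesssim N^{1/\theta}$.}
After an affine change of variables we may take $B=B_1$. Let $f_1\le\dots\le f_n$ be the real parts of the eigenvalues; they are tame functions. By (T1), shrink the ball until each inequality $f_{j+1}-f_j>2$ holds everywhere or nowhere. The gaps divide the eigenvalues into clusters of diameter $O(1)$.

Fix a cluster. Let $f$ be one of its real parts, let $\Pi$ be its Riesz projection, and let $R=(P-f)\Pi$. These functions are tame. The cluster is enclosed by a rectangle of size $O(1)$ whose boundary is at distance at least $1$ from the spectrum. So $\Pi$ and $R$ are $O(1)$, by Lemma~\ref{kreiss}(b). By (T2), shrink until $f$ is $C^2$ and $\Pi,R$ have bounded derivatives up to order $d+1$.

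Let $M>0$ and let $e$ be a unit vector. By (T1), shrink once more so that $|\partial_e^2f|>M$ holds everywhere or nowhere. The radius obtained does not depend on $M$. Suppose that the inequality holds everywhere, and rotate so that $e$ is the first coordinate vector. With a standard bump function $\psi$ supported in the ball, put
$$\sigma=\psi e^{iP}\Pi=e^{if}a,\qquad a=\psi e^{iR}\Pi,$$
$$\kappa(x_1,\xi')=\int\sigma(\xi_1,\xi')e^{2\pi ix_1\xi_1}\,d\xi_1 .$$
We have three estimates for $\kappa$.
\begin{itemize}
\item The amplitude $a$ is bounded in $C^1$, so van der Corput's lemma \cite[Ch.~VIII]{St} gives $\|\kappa\|_\infty\lesssim M^{-1/2}$.
\item Since $\|a\|\gtrsim|\psi|$, Plancherel's theorem gives $\|\kappa\|_2\gtrsim1$.
\item Since $\|(\psi\Pi)^\vee\|_p\lesssim1$, we have $\|\check\sigma\|_p\lesssim N$. The variable $\xi'$ ranges over a bounded set, so the inequalities of Hausdorff--Young and H\"older in this variable give $\|\kappa\|_p\lesssim N$.
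\end{itemize}
Together they yield $1\lesssim M^{-(2-p)/2}N^p$, that is, $M\lesssim N^{1/\theta}$.

Taking $M$ to be a large multiple of $N^{1/\theta}$, we conclude that $|\partial_e^2f|\le M$ on the ball. Repeat this for each cluster and for the finitely many directions $e_i$ and $(e_i+e_j)/\sqrt2$. On the final ball, every eigenvalue is within $O(1)$ of the function $f$ of its cluster, and each such $f$ has Hessian $O(N^{1/\theta})$. This completes Step 1.

For a constant $c>0$, let $\cA$ be the set of matrix polynomials of degree at most $m$ with the following property: every ball $B\subset B_1$ contains a ball $B'$, with $c$ times its radius, on which the defect is less than $1$. The defect is homogeneous in $P$. So Step 1 says that $P/(CN^{1/\theta})\in\cA$ for suitable constants $c,C$. It remains to prove that $\delta(\cdot,B_1)$ is bounded on $\cA$.

\emph{Step 2: a logarithmic bound.} Let $T\in\cA$, and let $|T|$ be the norm of its coefficients. We show that
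\begin{equation}\label{log}
\delta(T,B_1)\lesssim\log(2+|T|).
\end{equation}
For each ball $B\subset B_1$, choose a tuple $\ell^B$ that matches $\spec T$ within $1$ on $B'$. Put
$$G_B=\Bigl\{\eta\in B:\ |\ell^B_i(\eta)-\ell^B_j(\eta)|\ge\varepsilon\sup_B|\ell^B_i-\ell^B_j|\text{ for all }i,j\Bigr\}.$$
The complement of $G_B$ in $B$ has measure $O(\varepsilon|B|)$. Fix $\varepsilon$ so that this is at most $2^{-d-2}|B|$. By Lemma~\ref{extra}, applied on $B'$,
\begin{equation}\label{good}
\md(\spec T(\eta),\ell^B(\eta))\lesssim1\qquad\text{for }\eta\in G_B .
\end{equation}

Fix $\xi\in B_1$. Consider the nested balls $B^k=\xi+2^{-k}(B_1-\xi)$, and write $\ell^k=\ell^{B^k}$. The set $G_{B^k}\cap G_{B^{k+1}}$ fills at least half of $B^{k+1}$. On it, \eqref{good} gives $\md(\ell^k,\ell^{k+1})\lesssim1$. A single permutation realizes this bound on a subset of measure at least $|B^{k+1}|/(2\,n!)$. By (P1) the bound holds on all of $B^{k+1}$. In particular,
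$$\md(\ell^k(\xi),\ell^{k+1}(\xi))\lesssim1 .$$

Eigenvalues are H\"older continuous \cite[Ch.~VIII]{Bh}:
$$\md(\spec M,\spec M')\lesssim(\|M\|+\|M'\|)^{1-1/n}\|M-M'\|^{1/n}.$$
So for some $k\lesssim\log(2+|T|)$, the list $\spec T$ stays within $O(1)$ of $\spec T(\xi)$ on $B^k$. The preceding argument, applied to $\ell^k$ and this constant tuple on $G_{B^k}$, gives $\md(\ell^k(\xi),\spec T(\xi))\lesssim1$. Adding the estimates, we obtain $\md(\ell^0(\xi),\spec T(\xi))\lesssim1+k$. As $\ell^0$ does not depend on $\xi$, this proves \eqref{log}.

\emph{Step 3: removing the logarithm.} The set $\cA$ and the defect are defined by first-order formulas in the coefficients. Hence
$$s\longmapsto\sup\{\delta(T,B_1):T\in\cA,\ |T|\le s\}$$
is a nondecreasing semialgebraic function. By \eqref{log} it grows more slowly than every positive power of $s$. It is therefore bounded.
\end{proof}

\subsection{Proof of Theorems \ref{hom} and \ref{main}}

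\begin{proof}[Proof of Theorem~\ref{main}]
Write $A(x+\eta)=P_x(\eta)+R_x(\eta)$, where $P_x$ is the Taylor polynomial of $A_1$ of degree $m$ at $x$. Then
$$R_x(\eta)=A_0(x+\eta)+\sum_{|\gamma|=m+1}\frac{m+1}{\gamma!}\,\eta^\gamma\int_0^1(1-s)^m\,\partial^\gamma A_1(x+s\eta)\,ds .$$
On $B_2$ the function $\partial^\gamma A_1(x+\cdot)$ agrees with a function of bounded $\flone$-norm, and this norm is invariant under dilation. So $\|R_x\|_{1,B_2}$ is bounded uniformly in $x$. The same estimate of the remainder is used in \cite{CT,NPT}.

Assume (i). By Theorem~\ref{FN}, the norms $\|e^{itA}\|_{p,B(x,2)}$ are uniformly bounded for $|t|\le1$. This gives the first half of (iii). By Lemma~\ref{dyson}, the norms $\|e^{itP_x}\|_{p,B_1}$ are uniformly bounded too, and in particular the $P_x$ are uniformly stable on $B_1$. Theorem~\ref{nec} bounds $\delta(P_x,B_1)$, and Lemma~\ref{kreiss}(c) transfers the bound to $\delta(A,B(x,1))$. Thus (iii) holds.

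Theorem~\ref{suff}, applied at every $x$, shows that (iii) implies (iv). If (iv) holds, then Lemma~\ref{dyson} bounds $\|e^{itA}\|_{1,B(x,\rho/2)}$ uniformly, and Theorem~\ref{FN} gives (ii). Finally, (ii) contains (i).
\end{proof}

The following test is convenient in examples. If $|f''|\ge M$ on an interval, then $f$ is within $\varepsilon$ of a given affine function only on a set of measure $O(\sqrt{\varepsilon/M})$. Consequently, if a real eigenvalue of $A$ satisfies $|f''|\ge M$ along a segment of length $\rho$ in $E$, then
\begin{equation}\label{test}
\delta(A,E)\gtrsim M\rho^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hom}]
Let $\chi\in C_c^\infty$ equal $1$ near the origin. As in \cite{BGOR}, split $\chi A$ into dyadic pieces. The piece at $|\xi|\asymp2^{-j}$ has $\flone$-norm $O(2^{-j\alpha})$, so $\chi A\in\flone$. The derivatives of $(1-\chi)A$ of order at least $\alpha$ are all bounded. Hence $A$ is admissible.

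For $0<t\le1$ we have $e^{itA(\xi)}=e^{iA(t^{1/\alpha}\xi)}$, and $e^{-itA}$ is the conjugate transpose of $e^{itA}$. By Theorem~\ref{FN}, boundedness of $H_{e^{iA}}$ therefore implies (i). By homogeneity,
$$\delta(A,B(x,1))=|x|^\alpha\,\delta\bigl(A,B(x/|x|,1/|x|)\bigr),$$
so (iii) is equivalent to \eqref{camp}. The equivalence now follows from Theorem~\ref{main}.

Eigenvalues of Hermitian matrices are Lipschitz functions of the entries. So the defect in \eqref{camp} is always $O(\rho)$, which suffices if $\alpha\le1$. If $\alpha>2$, choose $\omega$ and an eigenvalue $\mu\ne0$ of $S(\omega)$. Applying \eqref{test} to the eigenvalue $s^\alpha\mu$ of $A(s\omega)$ shows that the defect is at least a positive multiple of $\rho^2$. Hence \eqref{camp} fails.
\end{proof}

\subsection{Further results}

In the examples we use the matrices
$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
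For real $f,g$, the eigenvalues of $fZ+gX$ are $\pm\sqrt{f^2+g^2}$.

\begin{cor}\label{crit}
Let $d=3$, let $0\le a\le b$ be integers with $b\ge1$, and let $S(\omega)=\omega_2^a(\omega_1Z+\omega_2^bX)$. For $p\ne2$ and $\alpha>0$, the symbol $\exp(i|\xi|^\alpha S(\xi/|\xi|))$ is a multiplier of $\M^{p,q}$ if and only if $\alpha\le1+a/b$.
\end{cor}

\begin{proof}
Put $\beta=1+a/b$. The eigenvalues of the phase are $\pm|\xi|^\alpha h(\xi_1/|\xi|,\xi_2/|\xi|)$, where
$$h(x,y)=y^aw,\qquad w=(x^2+y^{2b})^{1/2}.$$
For sufficiency we may assume that $a\ge1$. The function $h$ is smooth off the origin, and $h(tx,t^{1/b}y)=t^\beta h(x,y)$ for $t>0$. On bounded sets this gives $|\nabla h|\lesssim w^{\beta-1}$ and $|D^2h|\lesssim w^{\beta-2}$. Also $w$ is Lipschitz there. Use the second bound for pairs of points whose distance is much smaller than $w$, and the first bound for the other pairs. It follows that $h\in C^{1,\beta-1}$, so \eqref{camp} holds for $\alpha\le\beta$.

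On the segment $\xi=(s^bu,s,1)$, $|u|\le1$, the positive eigenvalue divided by $s^{a+b}$ tends to $\sqrt{1+u^2}$ uniformly as $s\to0^+$. This limit is strictly convex, so it cannot be approximated arbitrarily well by two affine functions. The defect on the segment is therefore $\gtrsim s^{a+b}$. Condition \eqref{camp} bounds it by $Cs^{b\alpha}$, which forces $\alpha\le\beta$.
\end{proof}

The estimate of \cite{MNRTT} for $\alpha>2$ also extends to systems.

\begin{cor}
Let $A$ be as in Theorem~\ref{hom} with $\alpha>2$, and suppose that \eqref{camp} holds with $\rho^2$ in place of $\rho^\alpha$. Then $H_{e^{iA}}$ maps $\M^{p,q}_s$ into $\M^{p,q}$ for $s\ge d(\alpha-2)\theta$.
\end{cor}

\begin{proof}
For $|x|\ge2$ put $r=|x|^{1-\alpha/2}$. The function $\eta\mapsto A(x+r\eta)$ has defect $O(1)$ on $B_1$, and its derivatives of order at least $\alpha$ are $O(1)$. Theorem~\ref{suff} gives $\|e^{iA}\|_{1,B(x,cr)}\lesssim1$ for some $c>0$. A partition of unity then gives $\|e^{iA}\|_{1,B(x,2)}\lesssim r^{-d}$ for large $|x|$. Interpolation with $p=2$ yields $\|e^{iA}\|_{p,B(x,1)}\lesssim r^{-2d\theta}$. For bounded $x$ there is nothing to prove, since $A$ is locally in $\flone$. Now apply Theorem~\ref{FN}.
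\end{proof}

\section{Applications to Some Cauchy Problems}

We call the system $\partial_tu=iH_Au$ \emph{well posed} in $\M^{p,q}$ if its solution operators are uniformly bounded on that space for $|t|\le1$. They then form a group for $t\in\R$.

\subsection{Schr\"odinger systems}

\begin{proof}[Proof of Corollary~\ref{schr}]
The complement of $\Omega$ is the zero set of a nonzero polynomial, and the ordered eigenvalues are analytic on $\Omega$.

Suppose that the system is well posed. By Theorem~\ref{main} and homogeneity, $\delta(A,B(\xi_0,\rho))\le C\rho^2$ for all balls. Let $\xi_0\in\Omega$, and let $T$ be the quadratic Taylor polynomial of an eigenvalue at $\xi_0$. On a subset of $B(\xi_0,\rho)$ of relative measure at least $1/n$, the polynomial $T$ is within $(2C+o(1))\rho^2$ of a single affine function. By (P1), letting $\rho\to0$, its Hessian is $O(C)$.

Conversely, suppose that the second derivatives are bounded on $\Omega$. Fix $\xi_0\in\Omega$, and let $\ell$ consist of the linear Taylor polynomials of the eigenvalues at $\xi_0$. Each line through $\xi_0$ meets the complement of $\Omega$ in finitely many points. By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, the eigenvalues can be labelled analytically along the whole line. Their second derivatives are bounded off a finite set, and hence everywhere. Thus
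$$\md(\spec A(\xi),\ell(\xi))\le C|\xi-\xi_0|^2\qquad\text{for all }\xi .$$
Since $\Omega$ is dense, condition (iii) holds.

For the growth in time, note that $e^{itA(\xi)}=e^{\pm iA(|t|^{1/2}\xi)}$. A ball of radius $2|t|^{1/2}$ is covered by $O((1+|t|)^{d/2})$ unit balls. So $\|e^{itA}\|_{1,B(x,2)}\lesssim(1+|t|)^{d/2}$. Interpolate with $p=2$ and apply Theorem~\ref{FN}.
\end{proof}

\begin{rem}
In $\R^3$, the symbol $\xi_1^2Z+\xi_2^2X$ gives a system that is well posed in all modulation spaces. Its eigenprojections are discontinuous along the $\xi_3$-axis, so they are not multipliers of $\M^{1,q}$.

The symbol $\xi_3(\xi_1Z+\xi_2X)$, whose eigenvalues cross conically, gives a system that is ill posed for every $p\ne2$. Indeed, by \eqref{test} its defect on $B((1,0,R),1)$ is $\gtrsim R$. Theorems~\ref{FN} and~\ref{nec} then show that at least $|1/p-1/2|$ derivatives are lost at time $t=1$.
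\end{rem}

\begin{rem}
Terms of lower order matter. In $\R^2$, the symbol $\xi_1\xi_2Z+X$ is a bounded perturbation of a diagonal quadratic symbol, so its system is well posed. Yet its eigenvalues have unbounded second derivatives. The defect, rather than a pointwise condition, is therefore needed in Theorem~\ref{main}.

The symbol $\xi_1\xi_2Z+\xi_2X$ has eigenvalues $\pm\xi_2\sqrt{1+\xi_1^2}$. By \eqref{test} its system is ill posed for $p\ne2$, although each of the two summands gives a well posed system.
\end{rem}

\subsection{Hyperbolic systems}

Let $A(\xi)=C_0+\sum_j\xi_jC_j$ with arbitrary constant matrices $C_j$, and suppose that $A$ is uniformly stable. By Lemma~\ref{kreiss}, its eigenvalues have bounded imaginary parts and move by $O(1)$ on each unit ball. Condition (iii) then holds with constant functions $\ell_j$. So a first order system that generates a group on $L^2$ is well posed in every $\M^{p,q}$.

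Brenner's commutativity condition for $L^p$ is thus absent for first order systems on modulation spaces. By Theorem~\ref{main}(iv), it returns for systems of higher order, on each small frequency ball and up to a bounded error.

\end{document}
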